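\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\N{{\mathcal{N}}}
\def\T{{\mathcal{T}}}
\def\Mod{{\rm Mod}}
\def\Push{{\rm Push}}
\def\wt{\widetilde}

\begin{document}

\title[Generating the mapping class group by a network]
{Generating the surface mapping class group by a network of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humphries generated the mapping class group by the Dehn twists about $2g+1$ curves, any two of which meet at most once. We determine which sets of curves with this intersection property give generators, assuming that the intersection graph is connected and contains a suitable tree. The twists generate if and only if the tangent lifts of the curves normally generate the fundamental group of the unit tangent bundle. They generate a higher spin mapping class group if and only if the curves normally generate the surface group. We also characterize when they generate every finite quotient. As a consequence, for large $g$ there are $2g+1$ Dehn twists generating a subgroup of infinite index which maps onto every finite quotient of the mapping class group.
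\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 2$, and let $\Mod_g$ be its mapping class group. A \emph{network} on $\Sigma$ is a finite set $\N$ of at least two simple closed curves in general position, any two of which have at most one common point. Its \emph{graph} has a vertex for each curve and an edge for each intersection point. The network is \emph{connected} if its graph is, and it \emph{fills} if its complement is a union of discs. We write $G(\N)$ for the subgroup of $\Mod_g$ generated by the Dehn twists about the curves of $\N$.

That finitely many twists generate $\Mod_g$ goes back to Dehn~\cite{d}. The generating sets of Lickorish~\cite{l} and Humphries~\cite{hu} are networks, and Humphries showed that his $2g+1$ twists are the fewest possible. Wajnryb~\cite{w} found two generators, and Korkmaz~\cite{k} found two of which one is a twist. Each of these theorems concerns a particular set of generators. It is natural to ask for a criterion which decides whether a given set of twists generates.

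For the action on homology there is the theory of Janssen~\cite{j}. In the mapping class group itself, Salter~\cite{s} and Hamenst\"adt~\cite{ha} gave sufficient conditions for networks built on trees. The strongest criterion we know is due to Calderon and Salter~\cite{cs1,cs2}. They start from a tree containing the Dynkin diagram $E_6$ and add curves one at a time, each meeting the surface already constructed in a single arc. If the process exhausts $\Sigma$, then the twists generate the stabilizer of a higher spin structure. This criterion is the main tool in recent computations of monodromy groups, such as~\cite{bs}. It gives no conclusion when the process stops early.

We replace it by a condition which is both necessary and sufficient. Let $T^1\Sigma$ be the unit tangent bundle, and let $\vec c$ be the loop of unit tangent vectors of a curve $c$. Define
$$
\pi(\N)=\pi_1(\Sigma)/\langle\!\langle\, c : c\in\N\,\rangle\!\rangle,
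\qquad
\wt\pi(\N)=\pi_1(T^1\Sigma)/\langle\!\langle\, \vec c : c\in\N\,\rangle\!\rangle .
$$
Neither group depends on the orientations of the curves. The first is the quotient of the second by the central subgroup generated by the fiber.

We make one hypothesis on the graph. A \emph{core} of $\N$ is a subset $\T$ such that
\begin{itemize}
\item the graph of $\T$ is a tree containing $E_6$,
\item a regular neighborhood of $\T$ has genus $h\geq 5$, and
\item every other curve of $\N$ meets at most $h-3$ curves of $\T$.
\end{itemize}
The number $h$ need not grow with $g$, and nothing is assumed about the rest of the graph.

There are three main results. Let $\N$ be a connected network with a core. First, \emph{$G(\N)=\Mod_g$ if and only if $\wt\pi(\N)$ is trivial}, and $G(\N)$ is the stabilizer of a higher spin structure if and only if $\pi(\N)$ is trivial (Theorem~\ref{main}). Second, \emph{$G(\N)$ maps onto every finite quotient of $\Mod_g$ if and only if $\wt\pi(\N)$ has no nontrivial finite quotient} (Theorem~\ref{finite}). Third, every finitely presented group occurs as $\wt\pi(\N)$ (Theorem~\ref{realize}). Consequently, for large $g$ there are $2g+1$ twists which do not generate $\Mod_g$, although no finite quotient detects this. We also show that in large genus a filling network of pairwise non-isotopic curves has a core whenever its graph has no short cycles and is not a path or a cycle (Theorem~\ref{girth}).

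The proof computes the intersection of $G(\N)$ with a point-pushing subgroup. The idea of obtaining pushing maps by conjugating along a network is due to Salter~\cite{s}, who used it for trees. The new step is a covering space argument which works for arbitrary graphs and identifies this intersection exactly (Theorem~\ref{push}). The theorems of Calderon and Salter are used at the beginning and at the end of the proof.

Some hypothesis like the existence of a core is needed for the statement on spin structures. A chain of $2g+1$ curves has $\pi(\N)=1$, but its twists generate the hyperelliptic subgroup, which has infinite index if $g\geq 3$. We do not classify the networks without a core. Nor do we determine $G(\N)$ when $\pi(\N)$ is nontrivial.

\section{Preliminaries}

Curves are written in small letters, and the Dehn twist about a curve is written with the same letter in capitals. Thus $C'$ is the twist about $c'$. Compositions are read from right to left.

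An \emph{$r$-spin structure} on $\Sigma$ is a homomorphism $\phi:\pi_1(T^1\Sigma)\to\Z/r\Z$ sending the fiber to $1$. Necessarily $r$ divides $2g-2$. The \emph{winding number} of an oriented curve $c$ is $\phi(c)=\phi(\vec c\,)$. The stabilizer of $\phi$ is denoted by $\Mod_g[\phi]$. It has finite index, and it is a proper subgroup if $r>1$.

A \emph{framing} $\phi$ of a compact surface $S$ with boundary is a nowhere zero vector field. It assigns winding numbers to curves and arcs, and those of curves are integers. We write $\Mod(S)[\phi]$ for the group of mapping classes which fix $\partial S$ pointwise and preserve all these numbers.

In both settings the following rules hold~\cite{hj,cs2}. With a suitable sign convention for the intersection pairing,
\begin{equation}\label{twist}
\phi(C(x))=\phi(x)+\langle x,c\rangle\,\phi(c).
\end{equation}
Also, the winding numbers of the boundary curves of a subsurface, oriented so that it lies on their left, add up to its Euler characteristic. A nonseparating curve of winding number $0$ is called \emph{admissible}. By~(\ref{twist}), the twist about a nonseparating curve preserves $\phi$ exactly when the curve is admissible.

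We use the following results of Calderon and Salter.

\begin{theorem}\label{cs}
{\rm (i)} {\rm (\cite[Theorem B]{cs2})} Let $S_0$ be a regular neighborhood of a network $\T$ whose graph is a tree containing $E_6$, and suppose that $S_0$ has genus at least $5$. Let $m\geq 0$, and for $1\leq i\leq m$ let $S_i$ be the union of $S_{i-1}$ and an annulus about a curve $c_i$ meeting $S_{i-1}$ in a single arc. If the $c_i$ and the curves of $\T$ have winding number $0$ for a framing $\phi$ of $S_m$, then their twists generate $\Mod(S_m)[\phi]$.

{\rm (ii)} {\rm (\cite{cs1})} If $g\geq 5$ and $\phi$ is an $r$-spin structure, then $\Mod_g[\phi]$ is generated by the twists about admissible curves.

{\rm (iii)} {\rm (\cite{cs1})} Let $g\geq 5$, let $\phi$ be a $(2g-2)$-spin structure, and let $c_1,\ldots,c_k$ be nonseparating curves. Let $r$ be the greatest common divisor of $2g-2$ and the $\phi(c_i)$. Then $\Mod_g[\phi]$ and $C_1,\ldots,C_k$ generate $\Mod_g[\phi \bmod r]$.

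{\rm (iv)} {\rm (\cite[Proposition 2.15]{cs2})} A connected framed surface $S$ of genus at least $2$ contains a nonseparating curve of winding number $1$. If the genus is at least $5$, then $\Mod(S)[\phi]$ acts transitively on these curves.
\end{theorem}

The first lemma gives the obstructions to generation.

\begin{lemma}\label{necessary}
Let $\N$ be a nonempty finite set of nonseparating curves. The group $G(\N)$ preserves every normal subgroup of $\pi_1(\Sigma)$ containing these curves. If $\wt\pi(\N)\neq 1$, then $G(\N)\neq\Mod_g$. If $\wt\pi(\N)$ has a nontrivial finite quotient, then $G(\N)$ lies in a proper subgroup of finite index.
\end{lemma}
\begin{proof}
The twist $C$ changes a loop by inserting conjugates of $c^{\pm1}$, which gives the first statement. A proper normal subgroup containing $\N$ contains some nonseparating curve but not all of them. Hence its stabilizer in $\Mod_g$ is proper. This stabilizer has finite index if the normal subgroup does. This settles the cases where $\pi(\N)$ is nontrivial, respectively has a nontrivial finite quotient.

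In the remaining cases, $\wt\pi(\N)$, respectively its given finite quotient, is generated by the fiber. It is then cyclic of some order $r>1$. It defines an $r$-spin structure for which the curves of $\N$ are admissible, and $G(\N)$ lies in the stabilizer of this structure.
\end{proof}

\begin{lemma}\label{close}
Let $V$ be a connected subsurface of genus at least $2$ in a framed surface. Let $\alpha$ be an arc with endpoints on $\partial V$ and interior outside $V$. Then there is a nonseparating arc $\beta$ of $V$ such that $\alpha\cup\beta$ is admissible.
\end{lemma}
\begin{proof}
Choose a nonseparating curve $u$ in $V$ of winding number $1$. Join the endpoints of $\alpha$ by an arc in $V$ crossing $u$ once. By~(\ref{twist}), the image $\beta$ of this arc under some power of $U$ gives a curve of winding number $0$. Both $\beta$ and $\alpha\cup\beta$ are nonseparating, since they cross $u$ once.
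\end{proof}

\begin{lemma}\label{grow}
Let $W$ be a connected framed surface of genus at least $4$. Let $e_1$ be an admissible curve, let $\delta$ be an arc from $\partial W$ to $e_1$ with interior disjoint from $e_1$, and let $V_1$ be a regular neighborhood of $\delta\cup e_1$. Then there are admissible curves $e_2,\ldots,e_m$ with the following properties, where $V_{j+1}$ denotes the union of $V_j$ and a thin annulus about $e_{j+1}$. Each $e_{j+1}$ meets $V_j$ in a single nonseparating arc of $V_j$, and $\pi_1(V_m)\to\pi_1(W)$ is onto.
\end{lemma}
\begin{proof}
For $j=1,2,3$, take a nonseparating arc of $V_j$ with endpoints in the interior of $W$. If $V_j$ has two boundary components, take one joining them. Close it up through the complement of $V_j$ by Lemma~\ref{close}. This is possible because the complements of $V_1,V_2,V_3$ are connected, of genera at least $3,3,2$ respectively. The resulting surface $V_4$ has genus $2$.

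Now choose disjoint arcs outside $V_4$, with endpoints on $\partial V_4$, whose union with $V_4$ carries $\pi_1(W)$. Close them up one at a time through the surface $V_j$ constructed so far, again by Lemma~\ref{close}.
\end{proof}

\section{Pushing one side of a curve}\label{sec:push}

Let $\N$ be a connected network with a core $\T$, and put $G=G(\N)$. In this section we determine which pushing maps lie in $G$.

Let $S$ be a thin regular neighborhood of $\T$, of genus $h$. The curves of $\T$ form a basis of $H_1(S)$, so $S$ has a framing $\phi$ for which they are admissible. By Theorem~\ref{cs}(i), $G$ contains the image of $\Mod(S)[\phi]$. In particular, it contains the twist about every admissible curve of $S$.

Fix an oriented nonseparating curve $z$ of $S$ with $\phi(z)=1$. By Lemma~\ref{close}, we may also fix an admissible curve $b$ of $S$ which crosses $z$ once. Cut $\Sigma$ along $z$, and cap the boundary component coming from the right-hand side of $z$ by a disc with a marked point $*$. Call the resulting surface $Y$. Let $W\subset Y$ be the surface $S$ cut along $z$, and let $F$ be the union of $W$ and the disc. Both are connected of genus $h-1$.

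Collapsing $F$ and $S$ to points, we have $Y/F=\Sigma/S$. Since $\T$ is a tree, its curves generate $\pi_1(S)$. Hence $\pi(\N)$ is the quotient of $\pi_1(\Sigma/S)$ by the curves of $\N\setminus\T$. We obtain a surjection
$$\pi_1(Y,*)\longrightarrow\pi(\N),$$
whose kernel we denote by $R$.

Regard $\partial Y$ as a puncture. The stabilizer of the oriented curve $z$ in $\Mod_g$ then maps onto the pure mapping class group of $(Y,*)$. This homomorphism $\kappa$ has kernel $\langle Z\rangle$, and its image contains the pushing map $\Push(\gamma)$ for every $\gamma\in\pi_1(Y,*)$; see~\cite[Chapters 3 and 4]{fm}. For a subgroup $\Gamma$ of $\Mod_g$, let $\Gamma_z$ be the stabilizer of $z$ in $\Gamma$, and define
$$\Pi(\Gamma)=\{\,\gamma\in\pi_1(Y,*) : \Push(\gamma)\in\kappa(\Gamma_z)\,\}.$$
This is a subgroup, and it has finite index if $\Gamma$ does. It is invariant under $\kappa(\Gamma_z)$, because $f\,\Push(\gamma)f^{-1}=\Push(f(\gamma))$.

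Suppose that $\gamma$ is simple, and let $l_1,l_2$ be the boundary curves of an annulus containing $\gamma$ and the disc. Up to interchanging $l_1$ and $l_2$, the preimages of $\Push(\gamma)$ under $\kappa$ are
\begin{equation}\label{lifts}
L_1L_2^{-1}Z^k,\qquad k\in\Z .
\end{equation}

\begin{lemma}\label{base}
{\rm (i)} $\Pi(G)$ contains the image of $\pi_1(F,*)$.

{\rm (ii)} If $\psi$ is an $r$-spin structure for which the curves of $\T$ are admissible, then $\Pi(\Mod_g[\psi])=\pi_1(Y,*)$.

{\rm (iii)} $\Pi(G)$ is contained in $R$.
\end{lemma}
\begin{proof}
(i) It is enough to treat a simple loop $\gamma$ in $F$. Orient $l_1$ and $l_2$ parallel to it. These curves bound a pair of pants with $z$, and the pants lie to the right of $z$. Since $\phi(z)=1$, the curves $l_1$ and $l_2$ have the same winding number $n$. Also $[l_1]-[l_2]=\pm[z]$ in $H_1(S)$. By~(\ref{twist}), the element~(\ref{lifts}) changes the winding number of a curve or arc $x$ by $(k\pm n)\langle x,z\rangle$. For $k=\mp n$ it therefore lies in $\Mod(S)[\phi]$.

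(ii) On $S$ we have $\psi=\phi \bmod r$, so $\psi(z)=1$. The same computation now applies modulo $r$ to every simple loop in $Y$.

(iii) Suppose that $f\in G_z$ and $\kappa(f)=\Push(\gamma)$. In $Y$ the curve $b$ becomes an arc of $F$ from $*$ to $\partial Y$, and $f$ drags its initial point along $\gamma$. Hence $f(b)$ is freely homotopic to $\gamma^{\pm1}$ in $\Sigma/S$. The curve $b$ is trivial in $\pi(\N)$, so $f(b)$ is trivial there too, by Lemma~\ref{necessary}. Thus $\gamma\in R$.
\end{proof}

To prove the opposite inclusion, we first move the curves of the network off $z$.

\begin{lemma}\label{move}
For each $c\in\N\setminus\T$ there is a curve $c'$ such that $C'\in G$, the curve $c'$ is disjoint from $z$, and $c'$ coincides with $c$ outside $S$. Moreover, $W$ cut along the arcs of $c'$ is connected, of genus at least $2$.
\end{lemma}
\begin{proof}
The curve $c$ meets $S$ in at most $h-3$ arcs. Each arc crosses a curve of $\T$ once, and this curve misses the other arcs. Hence $S$ cut along the arcs is connected, and its genus is at least $3$. By Theorem~\ref{cs}(iv), the cut surface contains a nonseparating curve of winding number $1$, and some $f\in\Mod(S)[\phi]$ maps this curve to $z$. Put $c'=f(c)$.
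\end{proof}

We take the curves $c'$ to be transverse to each other. Two of them may meet many times inside $S$. However, they do not meet on $\partial S$, and they meet at most once outside $S$.

Let $p:(\wt Y,\wt *)\to(Y,*)$ be the connected covering space corresponding to $\Pi(G)$. A \emph{lift} of a connected subset of $Y$ is a component of its preimage. We call a lift \emph{trivial} if $p$ maps it homeomorphically. By Lemma~\ref{base}(i), the lift of $F$ through $\wt *$ is trivial.

\begin{lemma}\label{cross}
Let $a$ be a curve of $\Sigma$ disjoint from $z$ with $A\in G$. Let $w$ be a path from $\wt *$ to a point $y\notin p^{-1}(a)$ which meets only trivial lifts of $a$. Let $\ell$ be a loop at $y$ transverse to $p^{-1}(a)$. If all but one of the crossings of $\ell$ with $p^{-1}(a)$ lie on trivial lifts, then so does the remaining one.
\end{lemma}
\begin{proof}
Represent $A$ by a homeomorphism supported in a thin annulus about $a$. It preserves $\Pi(G)$, so it lifts to a homeomorphism $\wt A$ fixing $\wt *$. The path $\wt A(w)$ is the lift of $A(p(w))$ starting at $\wt *$. It is therefore obtained from $w$ by twisting about trivial lifts of $a$, and it ends at $y$. So $\wt A(y)=y$, and $A(p(\ell))$ lifts to a loop at $y$.

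Let $x$ be the remaining crossing. Read forwards from $y$, the lifted loop follows $\ell$ as far as $x$, with closed detours around trivial lifts. Read backwards from $y$, it also arrives at $x$. The part in between covers $a$ exactly once, and it begins and ends at $x$. Hence the lift of $a$ through $x$ is trivial.
\end{proof}

\begin{lemma}\label{steps}
Let $c,d\in\N\setminus\T$, and let $\wt F$ be a lift of $F$.

{\rm (i)} Let $w$ be a path from $\wt *$ to a point $y\in\partial\wt F$ which, before reaching $y$, meets only trivial lifts of $F$. If $y$ lies on a trivial lift $\wt d$ of $d'$, then $\wt F$ is trivial.

{\rm (ii)} Suppose that $\wt F$ is trivial, and that some path from $\wt *$ to $\wt F$ meets only trivial lifts of $c'$. Then every lift of $c'$ meeting $\wt F$ is trivial.
\end{lemma}
\begin{proof}
(i) If $e$ is an admissible curve in the interior of $W$, then $E\in G$ and $w$ meets only trivial lifts of $e$. So Lemma~\ref{cross} applies to $e$ and to loops at $y$.

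Consider the arc of $d'\cap W$ starting at $p(y)$. By Lemmas~\ref{close} and~\ref{move}, there is an admissible curve $e_1$ in $W$ which crosses this arc once and has no other point on $d'$. Let $\delta$ be the part of the arc from $p(y)$ to $e_1$, and take $e_j$ and $V_j$ as in Lemma~\ref{grow}. We show by induction that the lift of $V_j$ through $y$ is trivial.

For $j=1$, apply Lemma~\ref{cross} to $e_1$ and the loop $\wt d$, which crosses $p^{-1}(e_1)$ just once. Suppose that the statement holds for $j$. Since $e_{j+1}\cap V_j$ is a single nonseparating arc, some loop in $V_j$ based at $p(y)$ crosses $e_{j+1}$ just once. This loop lifts to a loop at $y$. By Lemma~\ref{cross}, the lift of $e_{j+1}$ which meets our lift of $V_j$ is trivial. This gives the statement for $j+1$.

Finally, $\pi_1(V_m)$ maps onto $\pi_1(W)$, and hence onto $\pi_1(F)$. Therefore $\wt F$ is trivial.

(ii) We may assume that the path ends at a point $y\notin p^{-1}(c')$. The surface $F$ cut along the arcs of $c'$ is connected. So for each of these arcs there is a loop in $F$ at $p(y)$ which crosses it once and misses the others. This loop lifts to a loop in $\wt F$, and Lemma~\ref{cross} applies.
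\end{proof}

\begin{theorem}\label{push}
If $\N$ is a filling network with a core, then $\Pi(G)=R$.
\end{theorem}
\begin{proof}
The group $R$ is normally generated by $\pi_1(F)$ and the curves $c'$. By Lemma~\ref{base}(iii), it is enough to show that all lifts of $F$ and of the curves $c'$ are trivial.

Let $X$ be the union of $F$ and these curves. Its complement in $Y$ is a union of discs, so $p^{-1}(X)$ is connected. If some lift is nontrivial, choose a piecewise smooth path $w$ in $p^{-1}(X)$ from $\wt *$ to it. Let $y$ be the first point of $w$ lying on a nontrivial lift. There are three cases.

Suppose first that $y$ lies on a nontrivial lift of $F$. Then $y$ is a boundary point of this lift, and $w$ arrives at it along a trivial lift of some $d'$. This contradicts Lemma~\ref{steps}(i).

Suppose next that $y$ lies on a trivial lift $\wt F$ of $F$ and on a nontrivial lift $\wt c$ of some $c'$. The path cannot arrive at $y$ from outside $\wt F$, since it would then arrive along $\wt c$. So it meets $\wt F$ before $y$. This contradicts Lemma~\ref{steps}(ii).

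Suppose finally that $y\notin p^{-1}(F)$. Then $w$ arrives at $y$ along a trivial lift $\wt d$ of some $d'$, and crosses a nontrivial lift $\wt c$ of some $c'$ there. Stop $w$ just before $y$, and continue around the circle $\wt d$ in the direction away from $y$. Since $c$ and $d$ meet only once, all the other crossings of $\wt d$ with $p^{-1}(c')$ lie in lifts of $F$. The first lift of $F$ that we enter is trivial by Lemma~\ref{steps}(i). All lifts of $c'$ meeting it are trivial by Lemma~\ref{steps}(ii). The same two statements then apply to the next lift of $F$ that we enter, and so on around $\wt d$. Thus every crossing of $\wt d$ with $p^{-1}(c')$ other than $y$ lies on a trivial lift. By Lemma~\ref{cross}, $\wt c$ is trivial, again a contradiction.
\end{proof}

\section{The mapping class group and its spin subgroups}

We keep the notation of Section~\ref{sec:push}. In this section we pass from pushing maps to the whole group.

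\begin{lemma}\label{fills}
If $\pi(\N)$ has no nontrivial finite quotient, then $\N$ fills.
\end{lemma}
\begin{proof}
Let $V$ be a regular neighborhood of $\N$. Since $V$ is connected, $\pi(\N)$ maps onto $H_1(\Sigma,V)$. This is the direct sum of the free abelian groups $H_1(P,\partial P)$, over the components $P$ of the complement of $V$. Such a summand vanishes only if $P$ is a disc.
\end{proof}

\begin{lemma}\label{spin}
Let $\Gamma$ be a subgroup of $\Mod_g$ containing $G$, and suppose that $\Pi(\Gamma)=\pi_1(Y,*)$. Then $\Gamma$ contains $\Mod_g[\xi]$ for some $(2g-2)$-spin structure $\xi$. Moreover, the $\xi$-admissible curves span $H_1(\Sigma)$.
\end{lemma}
\begin{proof}
Choose disjoint arcs $\alpha_1,\ldots,\alpha_m$ outside $S$, with endpoints on $\partial S$, which cut the complement of $S$ into discs.

The surface $S$ cut along $z\cup b$ is connected. We can therefore join the endpoints of $\alpha_i$ to $*$ by two arcs of $F$ which meet each other, and the arc $b$, only at $*$. This gives a simple loop $\gamma_i$. By hypothesis, $\Gamma$ contains an element $f_i$ of the form~(\ref{lifts}) for this loop. The curve $b$ crosses one of $l_1,l_2$ once and misses the other. Hence the part of $c_i=f_i(b)$ outside $S$ is a single copy of $\alpha_i$. Also $C_i=f_iBf_i^{-1}$ lies in $\Gamma$.

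Let $S_i$ be the union of $S$ and bands about $\alpha_1,\ldots,\alpha_i$. Then $c_i$ meets $S_{i-1}$ in a single arc. Extend $\phi$ over the bands so that every $c_i$ has winding number $0$. By Theorem~\ref{cs}(i), $\Gamma$ contains the twists about all admissible curves of $S_m$.

The complement of $S_m$ is a union of discs. Choose one disc $\Delta$ containing them all. The framing of $\Sigma\setminus\Delta$ defines a $(2g-2)$-spin structure $\xi$. Sliding a nonseparating curve across $\Delta$ changes its winding number by $\pm(2g-2)$, and both signs can be obtained. So every $\xi$-admissible curve is isotopic in $\Sigma$ to an admissible curve of $S_m$. By Theorem~\ref{cs}(ii), $\Gamma$ contains $\Mod_g[\xi]$. The last statement follows from Lemma~\ref{grow}, applied to $\Sigma\setminus\Delta$.
\end{proof}

\begin{theorem}\label{main}
Let $\N$ be a connected network with a core.

{\rm (i)} $G(\N)=\Mod_g$ if and only if $\wt\pi(\N)$ is trivial.

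{\rm (ii)} $G(\N)$ is the stabilizer of an $r$-spin structure for some $r\geq1$ if and only if $\pi(\N)$ is trivial. In this case $\wt\pi(\N)$ is a finite cyclic group, and $G(\N)$ is the stabilizer of the spin structure $\pi_1(T^1\Sigma)\to\wt\pi(\N)$.

{\rm (iii)} If $\pi(\N)$ is infinite, then $G(\N)$ has infinite index.
\end{theorem}
\begin{proof}
Suppose that $\pi(\N)$ is trivial. Then $\wt\pi(\N)$ is generated by the fiber. So it is cyclic of some order $n$ dividing $2g-2$, and it defines an $n$-spin structure $\psi$. The curves of $\N$ are $\psi$-admissible, so $G\subset\Mod_g[\psi]$.

By Lemma~\ref{fills} and Theorem~\ref{push}, $\Pi(G)=\pi_1(Y,*)$. By Lemma~\ref{spin}, $G$ contains some $\Mod_g[\xi]$. Let $r$ be the greatest common divisor of $2g-2$ and the numbers $\xi(c)$ for $c\in\N$. Theorem~\ref{cs}(iii) gives
$$G=\Mod_g[\xi\bmod r].$$
The homomorphism $\xi\bmod r$ factors through $\wt\pi(\N)$, so $r$ divides $n$. On the other hand, the twist about any $\xi$-admissible curve lies in $G$, so this curve is $\psi$-admissible. Two $n$-spin structures differ by an element of $H^1(\Sigma;\Z/n\Z)$, and the $\xi$-admissible curves span $H_1(\Sigma)$. Hence $\xi\bmod n=\psi$. It follows that $n$ divides every $\xi(c)$, so $n=r$ and $G=\Mod_g[\psi]$.

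Conversely, suppose that $G$ is the stabilizer of a spin structure. The curves of $\N$ are admissible for it. Parts (ii) and (iii) of Lemma~\ref{base} then give $R=\pi_1(Y,*)$, so $\pi(\N)$ is trivial. This proves (ii). Statement (i) follows from (ii) and Lemma~\ref{necessary}.

Finally, if $G$ has finite index, then so does $\Pi(G)$. By Lemma~\ref{base}(iii), so does $R$. This proves (iii).
\end{proof}

In particular, we get a criterion for generation by a Dehn twist and one other element, the type of generating set considered in~\cite{k}.

\begin{corollary}
Let $f\in\Mod_g$ have finite order, and let $a$ be a curve whose orbit under $f$ is represented by a connected network $\N$ with a core. Then $f$ and $A$ generate $\Mod_g$ if and only if $\wt\pi(\N)$ is trivial.
\end{corollary}
\begin{proof}
The group $G(\N)$ is a normal subgroup of $\langle f,A\rangle$. A normal subgroup of $\Mod_g$ containing a nonseparating twist is the whole group. So $\langle f,A\rangle=\Mod_g$ exactly when $G(\N)=\Mod_g$.
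\end{proof}

\section{Finite quotients of the mapping class group}

Theorem~\ref{push} also controls the subgroups of finite index which contain $G(\N)$. No congruence subgroup property is needed for this.

\begin{theorem}\label{finite}
Let $\N$ be a connected network with a core. Then $G(\N)$ maps onto every finite quotient of $\Mod_g$ if and only if $\wt\pi(\N)$ has no nontrivial finite quotient.
\end{theorem}
\begin{proof}
The first condition says that no proper subgroup of finite index contains $G$. By Lemma~\ref{necessary}, it implies the second.

Suppose that $\wt\pi(\N)$ has no nontrivial finite quotient, and let $\Gamma$ be a subgroup of finite index containing $G$. The group $\pi(\N)$ also has no nontrivial finite quotient, so $\N$ fills. By Theorem~\ref{push}, $\Pi(\Gamma)$ contains $R$. Thus $\Pi(\Gamma)/R$ is a subgroup of finite index in $\pi(\N)$, and must be the whole group.

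By Lemma~\ref{spin}, $\Gamma$ contains some $\Mod_g[\xi]$. By Theorem~\ref{cs}(iii), it contains $\Mod_g[\xi\bmod r]$, where $r$ is the greatest common divisor of $2g-2$ and the $\xi(c)$ for $c\in\N$. Since $\Z/r\Z$ is a quotient of $\wt\pi(\N)$, we have $r=1$. Therefore $\Gamma=\Mod_g$.
\end{proof}

\section{Networks with a core}

In this last section we show that the theorems apply to large classes of networks. Recall that the girth of a graph is the length of its shortest cycle, and is infinite for a tree. A leaf is a vertex of degree one.

\begin{theorem}\label{girth}
Let $\N$ be a filling network of pairwise non-isotopic curves whose graph is neither a path nor a cycle. Then $\N$ has a core in each of the following cases.

{\rm (i)} The girth is at least $5$, all degrees are at most $k$, and $g$ exceeds a constant depending only on $k$.

{\rm (ii)} The girth is at least $7$, and $g$ exceeds an absolute constant.
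\end{theorem}
\begin{proof}
We first note that two leaves cannot cross a curve at consecutive points. Otherwise, their band sum along the segment between these points would miss the network. It would then bound a disc, and the two leaves would be isotopic.

(i) Put $n=k+5$. It suffices to find an induced tree containing $E_6$ and a path with $2n$ vertices, since its neighborhood has genus at least $n$. A filling network has more than $2g-2$ crossings, and the degrees are bounded. So for large $g$ the graph contains a geodesic $v_0,\ldots,v_s$ with $s\geq 2n+10$.

Suppose that a vertex off the geodesic is adjacent to some $v_i$ with $2\leq i\leq s-2$. By the assumption on the girth, it is adjacent to no other $v_j$. Adding it to the geodesic gives the required tree.

Otherwise $v_2,\ldots,v_{s-2}$ have degree two. Prolong this path in both directions through vertices of degree two. As the graph is neither a path nor a cycle, in one direction we reach a vertex $v$ of degree at least three. Let $u_1,u_2,\ldots$ be the vertices of the prolonged path, starting next to $v$. By the first paragraph, the neighbors of $v$ other than $u_1$ are not all leaves. So there are two such neighbors $x,y$ and a vertex $x'\neq v$ adjacent to $x$. Since there are no cycles of length three or four, the vertices $x',x,y,v,u_1,\ldots,u_{2n}$ induce the required tree.

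(ii) Suppose that some vertex $v$ has five neighbors which are not leaves. Choose a further neighbor of each. Together with $v$, these ten vertices induce a tree which contains $E_6$ and whose neighborhood has genus $5$. This tree has diameter $4$, so any other vertex has at most one neighbor in it. Hence it is a core.

Otherwise every vertex has at most four neighbors which are not leaves. By the first paragraph, its degree is then at most $8$, and (i) applies.
\end{proof}

\begin{theorem}\label{realize}
Let $Q$ be a group given by $n\geq1$ generators and $m$ relations. For every sufficiently large $g$, there is a connected network $\N$ of $2g+1+m-n$ curves on $\Sigma$ which has a core and satisfies $\wt\pi(\N)\cong\pi(\N)\cong Q$.
\end{theorem}
\begin{proof}
Take a closed surface of genus $n$ with standard generators $x_i,y_i$ of its fundamental group. On it, draw immersed curves representing $y_1,\ldots,y_n$ and the $m$ relators, written in the $x_i$. Call these the \emph{free} curves.

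Let $\T$ be the system of eleven Humphries curves on a closed surface of genus $5$. Its graph is a tree containing $E_6$, and three of its curves bound a pair of pants $P$. Form the connected sum of the two surfaces, away from $P$ and from all the curves. Move the free curves by a homotopy outside $P$, so that the union of all the curves is connected and in general position. The quotient of the fundamental group by these $n+m+11$ curves is $Q$. Call the present crossings, including self-crossings, \emph{old}.

Consider the following move. Choose two points of a free curve which are not crossings, remove small discs about them, and attach a tube. Close up the two halves of the curve by disjoint arcs running through the tube. This gives two new free curves. Finally, add the meridian of the tube to the system.

The move raises the genus by one and the number of curves by two, and the union remains connected. It does not change the quotient group. Indeed, once the meridian is killed, the tube contributes one new generator. One of the new free curves eliminates this generator, and the other then gives back the original relation.

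After finitely many moves, each free curve passes at most once through the set of old crossings. Each meridian meets two different free curves, once each, and nothing else. So the curves form a connected network $\N$. Every curve outside $\T$ meets at most one curve of $\T$, so $\T$ is a core. Further moves preserve these properties. After $t$ moves, the genus is $g=n+5+t$ and the number of curves is $n+m+11+2t=2g+1+m-n$.

The pair of pants $P$ is untouched. Since $\chi(P)=-1$, the tangent lifts of its three boundary curves kill the fiber. Hence $\wt\pi(\N)=\pi(\N)\cong Q$.
\end{proof}

By Theorems~\ref{main} and~\ref{realize}, every presentation of the trivial group with as many relations as generators yields a generating set of $\Mod_g$ consisting of the minimal number $2g+1$ of twists. The construction is effective. Since triviality of a finitely presented group is undecidable~\cite{r}, the condition in Theorem~\ref{main}(i) cannot be replaced by one that an algorithm can check in all genera. We end by showing that finite quotients do not suffice either, even for the minimal number of twists.

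\begin{corollary}
For every sufficiently large $g$ there are $2g+1$ nonseparating curves on $\Sigma$, any two meeting at most once, whose twists generate a subgroup of infinite index in $\Mod_g$ which maps onto every finite quotient of $\Mod_g$.
\end{corollary}
\begin{proof}
Higman's group
$$\langle\, x_i \ (i\in\Z/4\Z) \mid x_i^{-1}x_{i+1}x_i=x_{i+1}^2\,\rangle$$
is infinite and has no nontrivial finite quotient~\cite{hi}. Apply Theorem~\ref{realize} to it with $m=n=4$. The conclusion follows from Theorem~\ref{main}(iii) and Theorem~\ref{finite}.
\end{proof}

\end{document}
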